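# The modes of all powers of a strictly stable random variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon determined when a power $Z_\alpha^r$ of a positive stable variable is unimodal. He conjectured that it is bimodal otherwise, and asked what happens for a general strictly stable variable conditioned to be positive. We determine the exact number of modes of every real power of every such variable, which proves the conjecture and answers the question. We also find the exact asymptotics of Simon's frontier function at both endpoints. The main tool is a first-order differential identity for the logarithmic slope of free stable densities.

## 1. Introduction

For $0<a\le 1$, let $Z_a$ be the positive random variable with $\mathbb E e^{-\lambda Z_a}=e^{-\lambda^a}$. Thus $Z_1=1$. For $a<1$, let $f_a$ be its density.

Let $X$ be a non-degenerate strictly $\alpha$-stable variable, $0<\alpha\le2$, with $\rho=\mathbb P(X>0)>0$. Write $X^+$ for $X$ conditioned to be positive. Zolotarev's identity [Z, (3.3.16)] states that, up to a scale factor,
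$$X^+\overset d=(Z_{\alpha\rho}/Z_\rho)^\rho. \tag{1}$$
Here and below, the factors in a product or quotient are independent.

### Known results

Simon [S1] proved that $Z_\alpha^r$ fails to be unimodal exactly when $\alpha>1/2$ and $-R(\alpha)<r<-\alpha$. The frontier $R$ is continuous and increasing, and
$$\frac1{4(1-\alpha)}\le R(\alpha)\le\min\Big\{\frac{\alpha}{\sin^2\pi\alpha},\frac{\alpha}{1-\alpha}\Big\}. \tag{2}$$
Among the problems left open in [S1] are the following.

1. Is $Z_\alpha^r$ bimodal whenever it is not unimodal?
2. Which powers of $X^+$ are unimodal?
3. Does $(1-\alpha)R(\alpha)$ converge as $\alpha\to1$?

Later, Simon [S3, Proposition 3] extended [S2] by showing that $\log X^+$ has a log-concave density exactly when neither $\rho$ nor $\alpha\rho$ lies in $(1/2,1)$. For those parameters, all powers of $X^+$ are unimodal. He also conjectured a positive answer to a stronger form of Problem 1.

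4. For $\alpha>1/2$, does $xf_\alpha'(x)/f_\alpha(x)$ first decrease and then increase?

He obtained the decrease up to the mode of $f_\alpha$ [S3, Proposition 4].

More recently, Ferreira and Simon [FS] characterized the log-concavity of the density of $Z_\alpha^{-\alpha}$. Wang [W] completed the characterization of the infinitely divisible powers of $Z_\alpha$, and quotes (2) unchanged. I know of no earlier solution of Problems 1–4. All four are solved here.

### New results

Let $\Omega=(0,1]^2\setminus\{(1,1)\}$. For $(a,b)\in\Omega$, let $w=w_{a,b}$ be the density of $\log(Z_a/Z_b)$. It is smooth and positive, as shown below. Put
$$\varphi=\varphi_{a,b}=-\frac{w'}{w},\qquad R(a,b)=\sup_{t\in\mathbb R}\varphi_{a,b}(t).$$
Write $\bar a=a$ if $a<1$, and $\bar a=\infty$ if $a=1$. Define $\bar b$ in the same way.

**Theorem A.** *Let $(a,b)\in\Omega$. The function $\varphi$ takes each real value at most twice, counted with multiplicity. Its limits are $\varphi(-\infty)=-\bar b$ and $\varphi(+\infty)=\bar a$. There are $-\infty\le t_-<t_+\le\infty$ such that $\varphi'>0$ on $(t_-,t_+)$ and $\varphi'<0$ outside $[t_-,t_+]$. Moreover,*
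$$t_+<\infty\iff \tfrac12<a<1,\qquad\qquad t_->-\infty\iff\tfrac12<b<1.$$
*In particular, $a<R(a,b)<\infty$ if $1/2<a<1$, and $R(a,b)=\bar a$ otherwise.*

Since $xf_\alpha'(x)/f_\alpha(x)=-1-\varphi_{\alpha,1}(\log x)$, this solves Problem 4.

**Theorem B.** *Let $r\ne0$, and let $f$ be the density of $(X^+)^r$ on $(0,\infty)$. Put $q=\rho|r|$. Put $(a,b)=(\alpha\rho,\rho)$ if $r<0$, and $(a,b)=(\rho,\alpha\rho)$ if $r>0$.*

* *(i) If $q\ge R(a,b)$, then $f$ is strictly decreasing.*
* *(ii) If $q<R(a,b)$ and $q\le\bar a$, then $f'$ has exactly one zero, and $f$ increases and then decreases.*
* *(iii) If $\bar a<q<R(a,b)$, then $f(0+)=\infty$, the derivative $f'$ has exactly two zeros, and $f$ decreases, increases and decreases. So there are exactly two modes, one of them at $0$.*

*Consequently, $(X^+)^r$ is bimodal if*
$$\tfrac12<\alpha\rho<1\quad\text{and}\quad-\frac{R(\alpha\rho,\rho)}{\rho}<r<-\alpha,$$
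*or if*
$$\tfrac12<\rho<1\quad\text{and}\quad 1<r<\frac{R(\rho,\alpha\rho)}{\rho}.$$
*It is unimodal in all other cases.*

This solves Problem 2. Taking $\rho=1$ recovers Simon's classification, with $R(\alpha)=R(\alpha,1)$, and solves Problem 1. The second bimodal window consists of positive powers and has no counterpart for $Z_\alpha$.

To describe the frontier, recall Landau's density
$$p(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\lambda t}\lambda^\lambda\,d\lambda=\frac1\pi\int_0^\infty e^{-ty}y^{-y}\sin(\pi y)\,dy. \tag{3}$$
It is the everywhere positive density of a totally skewed $1$-stable law.

**Theorem C.**

*(i) On $(1/2,1)\times(0,1]$, the function $R(a,b)$ is smooth and strictly increasing in each variable. It tends to infinity as $a\uparrow1$ with $b$ fixed, and $R(a,a)=a/\sin\pi a$. Simon's function $R(\alpha)$ is real analytic on $(1/2,1)$.*

*(ii) For fixed $b\in(0,1]$, as $a\downarrow1/2$,*
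$$R(a,b)-a\sim\frac{3\pi^2\,\Gamma(1+\frac1b)^2}{8\,\Gamma(1+\frac1{2b})\,\Gamma(1+\frac3{2b})}\Big(a-\frac12\Big)^2.$$
*In particular, $R(\alpha)-\alpha\sim\pi(\alpha-\frac12)^2$.*

*(iii) The function $(1-\alpha)R(\alpha)/\alpha$ strictly decreases on $[1/2,1)$ from $1/2$ to*
$$\ell=\max_{t\in\mathbb R}\frac{-p'(t)}{p(t)}\in\Big[\frac1\pi,\frac12\Big).$$
*As $\alpha\uparrow1$,*
$$R(\alpha)=\frac{\ell\,\alpha}{1-\alpha}+O(1-\alpha).$$

This solves Problem 3. It also gives, for $1/2<\alpha<1$,
$$\max\Big\{\frac{\alpha}{\sin\pi\alpha},\frac{\ell\,\alpha}{1-\alpha}\Big\}<R(\alpha)<\frac{\alpha}{2(1-\alpha)}.$$
The lower bound improves that of (2), because $\sin\pi\alpha\le4\alpha(1-\alpha)$. The upper bound halves the second upper bound in (2).

### Method

As in [S1], we split off a power of a Gamma variable. Instead of Kanter's factorization, we use that of Hasebe and Kuznetsov [HK], whose other factor is a free stable variable. Instead of strong unimodality, we use Laguerre's rule of signs, which counts zeros. The main new step is Lemma 3, which determines the shape of the free stable factor.

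## 2. The Mellin transform and the tail

The classical formula $\mathbb EZ_a^s=\Gamma(1-s/a)/\Gamma(1-s)$ gives
$$M(s):=\int_{\mathbb R}e^{st}w(t)\,dt=\frac{\sin\pi s}{\pi s}\,\Gamma\Big(1-\frac sa\Big)\Gamma\Big(1+\frac sb\Big). \tag{4}$$
For real $s$, the integral is finite exactly when $-\bar b<s<\bar a$.

By Stirling's formula, on vertical lines $M$ decays like $\exp\{-\frac\pi2(\frac1a+\frac1b-2)|\operatorname{Im}s|\}$, up to a polynomial factor. The same holds for its derivatives in $a$ and $b$, locally uniformly in $a$, $b$ and $\operatorname{Re}s$. Hence
$$w(t)=\frac1{2\pi i}\int_{i\mathbb R}M(s)e^{-st}\,ds \tag{5}$$
is smooth in $(a,b,t)\in\Omega\times\mathbb R$, and $w,w'$ are bounded in $t$. Exchanging $a$ and $b$ gives the symmetry
$$w_{b,a}(t)=w_{a,b}(-t),\qquad\varphi_{b,a}(t)=-\varphi_{a,b}(-t). \tag{6}$$

**Lemma 1.** *Let $a<1$ and $z=e^{-at}$. As $t\to+\infty$,*
$$\varphi(t)=a\big(1+\beta_1z+(2\beta_2-\beta_1^2)z^2+O(z^{5/2})\big), \tag{7}$$
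*where*
$$\beta_1=-\cos(\pi a)\frac{\Gamma(1+2a/b)}{\Gamma(1+a/b)},\qquad\beta_2=\frac{\sin3\pi a}{6\sin\pi a}\,\frac{\Gamma(1+3a/b)}{\Gamma(1+a/b)}.$$
*For fixed $b$, the estimate is uniform for $a$ in compact subsets of $(0,1)$.*

*Proof.* Move the contour in (5) to $\operatorname{Re}s=7a/2$. The residues at $a,2a,3a$ give
$$w(t)=\sum_{n=1}^3c_nz^n+O(z^{7/2}),\qquad-w'(t)=a\sum_{n=1}^3nc_nz^n+O(z^{7/2}),$$
with the stated uniformity, where
$$c_n=\frac{(-1)^{n-1}}{\pi\,n!}\,\Gamma(1+na/b)\sin(\pi na). \tag{8}$$
Here $c_1>0$, $c_2/c_1=\beta_1$ and $c_3/c_1=\beta_2$. Dividing the two expansions gives (7). ∎

## 3. The free stable factor

Throughout this section, $0<a<b\le1$ and $\kappa=1/a-1/b>0$. For $0<u<\pi$, put
$$A=au,\qquad B=b(\pi-u),\qquad x=\cot A,\qquad y=\cot B.$$
Then $0<A+B<\pi$. Define
$$h=\frac{\sin A\sin B}{\sin(A+B)}=\frac1{x+y}>0,\qquad T=\frac1b\log\frac{\sin A}{\sin(A+B)}-\frac1a\log\frac{\sin B}{\sin(A+B)},$$
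and
$$N=b(1+y^2)-a(1+x^2),\qquad D=(ax+by)^2+(b-a)^2>0.$$

Derivatives of these quantities are taken in $u$. We have
$$x'=-a(1+x^2),\qquad y'=b(1+y^2),\qquad\cot(A+B)=\frac{xy-1}{x+y}.$$
Therefore
$$h'=-h^2N,\qquad T'=\frac{a^2x+b^2y}{ab}-\frac{(b-a)^2}{ab}\,\frac{xy-1}{x+y}=\frac{hD}{ab}>0. \tag{9}$$

So $T$ maps $(0,\pi)$ diffeomorphically onto an interval $I$. This interval is $\mathbb R$ if $b<1$, and a right half-line if $b=1$. Define $v$ on $\mathbb R$ by
$$v(T(u))=h(u)/\pi,\qquad v=0\text{ outside }I.$$
Since $h(0+)=h(\pi-)=0$, the function $v$ is bounded and continuous.

The next lemma is the factorization of [HK], written with a form of Biane's parametrization of free stable densities [BPB]. We include a short proof, following the contour idea of [HK].

**Lemma 2.** *The function $v$ is a probability density, and $w=v*g$, where*
$$g(t)=\kappa^{-1}\exp\big(-2t/\kappa-e^{-t/\kappa}\big).$$
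*In particular, $w>0$.*

*Proof.* Put $\zeta(u)=e^{iA}\sin B/\sin(A+B)$. Then
$$1-\zeta(u)=e^{-iB}\frac{\sin A}{\sin(A+B)},\qquad\operatorname{Im}\zeta=h.$$
The curve $\zeta$ extends smoothly to $[0,\pi]$ and runs through the upper half-plane to $\zeta(\pi)=0$. It starts at $\zeta(0)=1$ if $b<1$, and at $\zeta(0)=1/(1-a)$ if $b=1$.

Fix $0<s<a$. On the upper half-plane let
$$F(z)=e^{i\pi s}z^{-s/a}(1-z)^{s/b},$$
with principal branches. Since $A/a+B/b=\pi$, we have $F(\zeta(u))=e^{sT(u)}$. The singularity of $F$ at $0$ has order $s/a<1$, so Cauchy's theorem gives
$$\int_0^\pi e^{sT}\zeta'\,du=-\int_0^{\zeta(0)}F(\xi+i0)\,d\xi.$$
If $b=1$, then $F(\xi+i0)$ is real for $\xi>1$. So in all cases, taking imaginary parts gives
$$\int_0^\pi e^{sT}h'\,du=-\sin(\pi s)\int_0^1\xi^{-s/a}(1-\xi)^{s/b}\,d\xi.$$

Integrate the left side by parts. The boundary term $he^{sT}$ tends to $0$ at $u=0$, and is $O((\pi-u)^{1-s/a})$ at $u=\pi$. We obtain
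$$\int_{\mathbb R}e^{st}v(t)\,dt=\frac{\sin\pi s}{\pi s}\,\frac{\Gamma(1-s/a)\Gamma(1+s/b)}{\Gamma(2-\kappa s)}.$$
Letting $s\downarrow0$ shows that $\int v=1$. Also, $\int e^{st}g(t)\,dt=\Gamma(2-\kappa s)$. By (4), the densities $v*g$ and $w$ have the same moment generating function on $(0,a)$, so they coincide. ∎

By (9), the logarithmic slope of $v$ is
$$\tau(u):=-\frac{v'}{v}(T(u))=\frac{abN}{D}.$$
Its limits are
$$\tau(0+)=-\bar b,\qquad\tau(\pi-)=a. \tag{10}$$
Indeed, as $u\to\pi$, we have $y\to\infty$ with $x$ bounded. As $u\to0$ with $b<1$, we have $x\to\infty$ with $y$ bounded. As $u\to0$ with $b=1$, we have $D\to(1-a)^2$ and $N\sim(1-1/a)u^{-2}\to-\infty$.

**Lemma 3.** *The function $\tau$ takes each value at no more than two points. If $a\le1/2$, then $\tau<a$. If $b\le1/2$, then $\tau>-b$.*

*Proof.* **Step 1: a differential identity.** Direct differentiation gives
$$\begin{aligned}
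N'&=2a^2x(1+x^2)+2b^2y(1+y^2)\\
&=2(by-ax)N+2ab(x+y)(1+xy),\\[2pt]
D'&=2(ax+by)\big(b^2(1+y^2)-a^2(1+x^2)\big)\\
&=2(by-ax)D+4ab(b-a)(x+y).
\end{aligned}$$
The terms containing $by-ax$ cancel in $N'D-ND'$. Since $(b-a)N/D=\kappa\tau$, we find
$$\tau'=\omega K,\qquad\text{where}\quad\omega=\frac{2a^2b^2(x+y)}D>0,\quad K=1+xy-2\kappa\tau.$$
Differentiating $K$ now gives a linear equation:
$$K'+2\kappa\omega K=(xy)'=\frac{ab}2(1+x^2)(1+y^2)\,J,\qquad J=\frac{\sin2A}a-\frac{\sin2B}b.$$
Put $\widetilde K(u)=K(u)\exp\big(2\kappa\int_{\pi/2}^u\omega\big)$. Then
$$\operatorname{sign}\tau'=\operatorname{sign}\widetilde K,\qquad\operatorname{sign}\widetilde K'=\operatorname{sign}J. \tag{11}$$

We also have $D-(b-a)N=ab(x+y)^2>0$. Thus $\kappa\tau<1$, and so $K>xy-1=(x+y)\cot(A+B)$. Consequently,
$$K>0\quad\text{wherever }A+B\le\pi/2. \tag{12}$$

**Step 2: the sign of $\tau'$.** We have
$$J'=4\cos(A+B)\cos(B-A),\qquad J(0)=-\frac{\sin2\pi b}b,\qquad J(\pi)=\frac{\sin2\pi a}a.$$
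As $u$ runs from $0$ to $\pi$, the sum $A+B$ decreases from $\pi b$ to $\pi a$. The difference $B-A$ decreases from $\pi b$ to $-\pi a$.

*Case $b\le1/2$.* By (12), $\tau'>0$ everywhere.

*Case $a\le1/2<b$.* Let $u_1\in(0,\pi]$ be the point where $A+B=\pi/2$. On $(0,u_1)$, the derivative $J'$ has the sign of $-\cos(B-A)$, so it is first positive and then negative. Also $J(0)\ge0$ and $J(u_1)=\kappa\sin(2au_1)\ge0$. Hence $J>0$ on $(0,u_1)$. By (11) and (12), $\widetilde K$ is strictly increasing on $(0,u_1)$ and positive on $[u_1,\pi)$.

*Case $a>1/2$.* Now $\cos(A+B)<0$ throughout, so $J'$ has the successive signs $+,-,+$. Since $J(0)\ge0>J(\pi)$, the function $J$ is positive on the first of these three intervals and negative on the last. It therefore has exactly one zero in $(0,\pi)$. By (11), $\widetilde K$ strictly increases and then strictly decreases.

**Step 3: conclusion.** By (10), $\tau'$ is positive somewhere. So in every case there are $0\le u_-<u_+\le\pi$ such that $\tau'>0$ on $(u_-,u_+)$ and $\tau'<0$ outside $[u_-,u_+]$. Moreover, $u_+=\pi$ if $a\le1/2$, and also $u_-=0$ if $b\le1/2$.

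By (10), we have $\tau<-\bar b$ on $(0,u_-]$ and $\tau>a$ on $[u_+,\pi)$, where either interval may be empty. Thus $\tau$ is injective on the union of these two intervals. It is also injective on $(u_-,u_+)$. This proves the first assertion. The other two follow from (10) and the values of $u_\pm$ just noted. ∎

## 4. Proofs of Theorems A and B

**Lemma 4.** *Let $(a,b)\in\Omega$ and $c\in\mathbb R$. Then $\varphi-c$ has at most two real zeros, counted with multiplicity. If $a\le1/2$, then $\varphi<a$. If $b\le1/2$, then $\varphi>-b$.*

*Proof.* By (6), we may assume $a\le b$.

Suppose first that $a=b$. The classical formula for the density of $Z_a/Z_a$ ([L], also recalled in [S1]) gives
$$w(t)=\frac{\sin\pi a}{2\pi(\cosh at+\cos\pi a)},\qquad\varphi(t)=\frac{a\sinh at}{\cosh at+\cos\pi a}. \tag{13}$$
Up to a smooth nonvanishing factor, $\varphi-c$ equals
$$(a-c)e^{2at}-2c\cos(\pi a)e^{at}-(a+c).$$
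This is a nonzero polynomial of degree at most two in $e^{at}$. If $a\le1/2$, then (13) also gives $|\varphi|<a$.

Now let $a<b$. By Lemma 3, $v'$ has at most two zeros in $I$. Thus the bounded continuous function $v$ is piecewise monotone and smooth on $I$. It is therefore absolutely continuous, with $v'\in L^1$.

Put $k=v'+cv$. Then
$$k(T(u))=(c-\tau(u))\,h(u)/\pi,$$
so $k$ has at most two zeros in $I$. By Lemma 2,
$$(c-\varphi(t))\,w(t)=(k*g)(t)=\kappa^{-1}\lambda^2\Lambda(\lambda),\qquad\lambda=e^{-t/\kappa}, \tag{14}$$
where
$$\Lambda(\lambda)=\int_Ik(\xi)\,e^{2\xi/\kappa}\exp(-\lambda e^{\xi/\kappa})\,d\xi.$$

We apply Laguerre's classical argument (see [PS, Part V]). Let $\xi_1,\dots,\xi_n$, with $n\le2$, be the points of $I$ where $k$ changes sign. Put $\eta_j=e^{\xi_j/\kappa}$. For $\lambda>0$,
$$\prod_{j=1}^n\Big(\frac d{d\lambda}+\eta_j\Big)\Lambda(\lambda)=\int_Ik(\xi)\prod_{j=1}^n(\eta_j-e^{\xi/\kappa})\;e^{2\xi/\kappa}\exp(-\lambda e^{\xi/\kappa})\,d\xi.$$
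The integrand has constant sign and is not identically zero, so this function of $\lambda$ never vanishes.

By Rolle's theorem, each operator $\frac d{d\lambda}+\eta=e^{-\eta\lambda}\frac d{d\lambda}e^{\eta\lambda}$ lowers the number of zeros, counted with multiplicity, by at most one. Hence $\Lambda$ has at most two zeros, counted with multiplicity. By (14), so does $\varphi-c$.

Finally, if $a\le1/2$, take $c=a$. Lemma 3 gives $k>0$ on $I$, so (14) gives $\varphi<a$. If $b\le1/2$, take $c=-b$. Then $k<0$ on $I$, so $\varphi>-b$. ∎

**Proof of Theorem A.** The first assertion is contained in Lemma 4.

Suppose that $\varphi'(t_0)=0$. By Lemma 4, $t_0$ is the only zero of $\varphi-\varphi(t_0)$, and its multiplicity is exactly two. Thus:
$$\text{every critical point of }\varphi\text{ is a strict global extremum, with }\varphi''\ne0. \tag{15}$$

In particular, $\varphi$ has at most two critical points, so it has a limit $L\in[-\infty,\infty]$ at $+\infty$. Then $t^{-1}\log w(t)\to-L$. The integral $\int_0^\infty e^{st}w(t)\,dt$ therefore converges for $s<L$ and diverges for $s>L$. The range of convergence in (4) gives $L=\bar a$. By (6), $\varphi(-\infty)=-\bar b$.

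We next decide when $\varphi$ has a global maximum.

* If $a=1$, it has none, since $\varphi$ is unbounded above.
* If $a\le1/2$, it has none, since $\varphi<a=\varphi(+\infty)$.
* If $1/2<a<1$, then $\beta_1>0$ in (7), so $\varphi(t)>a$ for large $t$. Thus $\varphi$ exceeds both of its limits and attains its maximum.

By (6), $\varphi$ has a global minimum exactly when $1/2<b<1$.

Let $t_+$ be the maximum point, or $+\infty$ if there is none. Let $t_-$ be the minimum point, or $-\infty$ if there is none. If both were finite with $t_+<t_-$, then $\varphi$ would have the signs $-,+,-,+$ at $-\infty,t_+,t_-,+\infty$. It would have three zeros, contradicting Lemma 4. Hence $t_-<t_+$.

By (15), $\varphi'$ changes sign at each finite $t_\pm$ and vanishes nowhere else. Together with the limits of $\varphi$, this gives the stated signs of $\varphi'$ and the assertions on $R(a,b)$. ∎

**Proof of Theorem B.** By (1), we may assume after rescaling that $(X^+)^r\overset d=(Z_a/Z_b)^{-q}$. With $x=e^{-qt}$, we have $f(x)=q^{-1}e^{qt}w(t)$. Hence
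$$\frac{xf'(x)}{f(x)}=\frac{\varphi(t)-q}{q}. \tag{16}$$
As $x$ increases from $0$ to $\infty$, $t$ decreases from $+\infty$ to $-\infty$.

By Theorem A, $\varphi$ is negative on $(-\infty,t_-]$. On $(t_-,t_+)$, it increases strictly from a negative limit to $R(a,b)$. If $t_+<\infty$, it then decreases strictly to $a$.

If $q\ge R(a,b)$, then (16) is negative except at one point at most. This gives (i).

If $q<R(a,b)$, the equation $\varphi=q$ has exactly one solution in $(t_-,t_+)$. It has one further solution, lying in $(t_+,\infty)$, exactly when $q>\bar a$. These solutions are simple, which gives the sign patterns in (ii) and (iii). In case (iii), the right side of (16) tends to $(a-q)/q<0$ as $x\to0$, so $f(0+)=\infty$.

Finally, the interval $(\bar a,R(a,b))$ is nonempty exactly when $1/2<a<1$. Substituting the values of $a,b,q$ gives the two bimodal windows. ∎

## 5. Proof of Theorem C

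We use two consequences of Theorem A.

**Comparison.** Let $w_1$ be a rescaling of some $w_{a,b}$ with $a<1$, and let $c=\sup(-w_1'/w_1)$. Then $w_1'+cw_1$ is nonnegative and vanishes at one point at most. If $w_2=w_1*\mu$, where $\mu$ is a probability measure other than a point mass, then
$$w_2'+cw_2=(w_1'+cw_1)*\mu>0$$
everywhere. So if $-w_2'/w_2$ attains its supremum, that supremum is strictly less than $c$.

**Localization.** Suppose that $\varphi$ is larger at some interior point of a compact interval than at both endpoints. By (15), its maximum on that interval is its global maximum.

### Part (i)

For $1/2<a<1$, we have $\varphi'(t_+)=0$ and $\varphi''(t_+)<0$. By the implicit function theorem and (15), $t_+$ is smooth in $(a,b)$. Hence so is $R(a,b)=\varphi_{a,b}(t_+)$.

For $b=1$, the Humbert–Pollard series reads $w_{a,1}(t)=\sum_{n\ge1}c_ne^{-nat}$, with $c_n$ as in (8). It converges locally uniformly for complex $(a,t)$ with $0<\operatorname{Re}a<1$. The analytic implicit function theorem shows that $R(\alpha)$ is real analytic on $(1/2,1)$.

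For $0<c<d\le1$, comparing moments gives the subordination identity
$$Z_c\overset d=Z_d\,Z_{c/d}^{1/d}.$$
Lowering either $a$ or $b$ therefore convolves $w_{a,b}$ with a non-degenerate law. Strict monotonicity of $R$ follows by comparison.

For $a>1/2$, the function $\varphi$ in (13) is maximal at the point $t>0$ where $\cosh at=-1/\cos\pi a$. This gives $R(a,a)=a/\sin\pi a$, and hence
$$R(a,1)>\frac a{\sin\pi a}. \tag{17}$$
In particular, $R(a,1)\to\infty$ as $a\uparrow1$. For $b<1$, the functions $\varphi_{a,b}$ converge pointwise to $\varphi_{1,b}$, which is unbounded above. So again $R(a,b)\to\infty$.

### Part (ii)

Write $a=\frac12+\varepsilon$ and $H_n=\Gamma(1+\frac n{2b})$. As $\varepsilon\downarrow0$,
$$\beta_1\sim\pi\varepsilon\frac{H_2}{H_1},\qquad\beta_2\to-\frac{H_3}{6H_1}.$$
Substitute $e^{-at}=\varepsilon\xi$ in (7). Locally uniformly in $\xi>0$,
$$\frac{\varphi_{a,b}(t)-a}{\varepsilon^2}\longrightarrow\frac1{2H_1}\Big(\pi H_2\,\xi-\frac{H_3}3\,\xi^2\Big).$$
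The limit has a strict maximum at $\xi=3\pi H_2/(2H_3)$, with value $3\pi^2H_2^2/(8H_1H_3)$. By localization, $(R(a,b)-a)/\varepsilon^2$ converges to this value.

For $b=1$, we have $H_2=1$ and $H_1H_3=3\pi/8$, so the value is $\pi$.

### Part (iii)

Put
$$m=\frac{\alpha}{1-\alpha}\ge1,\qquad W_m=m\log Z_\alpha.$$
This normalization is also the one used for the stochastic orderings in [S4]. The supremum of minus the logarithmic derivative of the density of $W_m$ is $\varrho(m):=R(\alpha)/m$. Moreover,
$$\mathbb Ee^{-\lambda W_m}=\frac{\Gamma(1+(m+1)\lambda)}{\Gamma(1+m\lambda)},\qquad\operatorname{Re}\lambda\ge0. \tag{18}$$

**Monotonicity.** With $\gamma$ denoting Euler's constant, Malmstén's formula reads
$$\log\Gamma(1+z)=-\gamma z+\int_0^\infty(e^{-zx}-1+zx)\frac{dx}{x(e^x-1)}.$$
It turns (18) into
$$\log\mathbb Ee^{-\lambda W_m}=-\gamma\lambda+\int_0^\infty(e^{-\lambda x}-1+\lambda x)\,\nu_m(x)\,dx,$$
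where
$$\nu_m(x)=\frac1x\Big(\frac1{e^{x/(m+1)}-1}-\frac1{e^{x/m}-1}\Big)=\frac1{x^2}\int_m^{m+1}\Big(\frac{x/(2n)}{\sinh(x/(2n))}\Big)^2dn.$$
The last integrand strictly increases with $n$. So for $m'>m$, the difference $\nu_{m'}-\nu_m$ is a positive Lévy density.

It follows that $W_{m'}$ is distributed as $W_m$ plus an independent, non-degenerate, infinitely divisible variable. By comparison, $\varrho(m')<\varrho(m)$. Also, $\varrho(1)=R(1/2)=1/2$.

**Asymptotics.** Let $d_m=(m+1)\log(m+1)-m\log m-1$, and let $p_m$ be the density of $W_m+d_m$. For $\operatorname{Re}z\ge1$, Stirling's formula gives
$$\log\Gamma(1+z)=(z+\tfrac12)\log z-z+\tfrac12\log2\pi+\frac1{12z}+O(|z|^{-3}).$$
Applying it to (18), we get, uniformly on the line $\operatorname{Re}\lambda=1$,
$$\mathbb Ee^{-\lambda(W_m+d_m)}=\sqrt{1+1/m}\;\lambda^\lambda\big(1+O(m^{-2})\big).$$
The function $\lambda^\lambda$ decays exponentially along this line. Laplace inversion and (3) therefore give
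$$\frac{p_m^{(j)}(t)}{\sqrt{1+1/m}}=p^{(j)}(t)+O(m^{-2}),\qquad j=0,1,$$
locally uniformly in $t$. Put $\chi_m=-p_m'/p_m$ and $\chi=-p'/p$. Since $p>0$,
$$\chi_m=\chi+O(m^{-2})\quad\text{locally uniformly}. \tag{19}$$

The second formula in (3) gives $p(t)\sim t^{-2}$ and $p'(t)\sim-2t^{-3}$ as $t\to+\infty$. So $\chi$ is eventually positive and tends to $0$. Also, $\chi$ is negative somewhere, since a probability density on $\mathbb R$ cannot be non-increasing. We can thus choose $t_1<t_2<t_3$ with
$$\chi(t_2)>\max\{\chi(t_1),\chi(t_3)\}.$$
The same inequality holds for $\chi_m$ when $m$ is large. Localization and (19) give
$$\varrho(m)=\max_{[t_1,t_3]}\chi_m=\max_{[t_1,t_3]}\chi+O(m^{-2}).$$

For every real $t$, we have $\chi(t)=\lim\chi_m(t)\le\lim\varrho(m)$. Hence the maximum of $\chi$ on $[t_1,t_3]$ is its global maximum $\ell$. Therefore
$$R(\alpha)=m\varrho(m)=\ell m+O(1/m),$$
which is the stated expansion.

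Finally, $\ell<\varrho(1)=1/2$ by monotonicity, and $\ell\ge1/\pi$ by (17). ∎

**Remark.** Simon also suggested in [S1] that $R(\alpha)$ is convex. That question is not settled here.
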